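\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\uu}{\underline}
\newcommand{\Ob}{{\mathcal O}b}
\newcommand{\wOb}{\wt{\Ob}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\CS}{\mathbf{CS}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bId}{\mathbf{Id}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\parskip=2mm
\begin{center}
{\bf\Large C-systems defined by universe categories:\\[1mm] which presheaves are almost representable}
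\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Voevodsky constructed ``almost representations'' of the presheaves $\Ob_n$ and $\wOb_n$ on the C-system of a locally cartesian closed universe category. We determine how far his construction extends. Every set-valued functor on the category of C-systems defines a presheaf on each C-system. We construct almost representations of these presheaves, compatible with universe category functors, when the functor is corepresented by a finitely presentable C-system and the universe satisfies a condition weaker than exponentiability. The main result is the converse: no other equalizer-preserving functor has almost representations on all locally cartesian closed universe categories, or even on all elementary toposes.

We also show that the construction applies to all universes in a finitely complete category exactly when split epimorphisms have dependent products, and we find all the possible pairs of levels at which it can stop for a single universe.
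\end{abstract}

\tableofcontents

\section{Introduction}

C-systems \cite{Vsub} are Voevodsky's form of the contextual categories of Cartmell \cite{Cartmell}. A category $\cC$ with a final object and a universe $p:\wt U\to U$ determines a C-system $CC(\cC,p)$ and a fully faithful functor $int:CC(\cC,p)\to\cC$, see \cite{Vuniv}. An \emph{almost representation} of a presheaf on $CC(\cC,p)$ is an isomorphism from it to $int^\circ(Yo(V))$ for some $V\in\cC$. Here $Yo$ is the Yoneda embedding and $int^\circ$ is restriction of presheaves along $int$. As in the papers just cited, $f\circ g$ means $f$ followed by $g$.

The main result of \cite{Vpre} provides, for a locally cartesian closed $\cC$, almost representations
$$\mu_n:\Ob_n\to int^\circ(Yo(I_p^{n-1}(U))),\qquad \wt\mu_n:\wOb_n\to int^\circ(Yo(I_p^{n-1}(\wt U))),$$
and describes how universe category functors act on them. Here $\Ob_n(\Gamma)$ is the set of extensions of $\Gamma$ of length $n$, $\wOb_n(\Gamma)$ is the set of sections of the last projections of such extensions, and $I_p$ is the polynomial functor of $p$. We ask for which presheaves, and for which $(\cC,p)$, a result of this form holds.

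Some sufficient conditions are known. The introduction to \cite{Vpre} observes that it is enough for $I_p(Y)$ to exist for all $Y$. In a finitely complete category this says that $p$ is exponentiable. The closest later work is that of Uemura \cite{Uemura}, who proves that the opposite of the category of finite generalized algebraic theories contains a universal exponentiable arrow. For exponentiable $p$ the objects $V_T$ below are essentially the ones given by his theorem, and we claim no novelty for them. Hua and Xu \cite{HuaXu} develop polynomial functors in $\pi$-clans, which need not have all finite limits. Our aim is to find conditions that are also necessary.

The paper has two parts. The first contains the constructions.

In Section \ref{s.CCX} we attach to a functor $G$ from C-systems to sets the presheaf $\uu G(\Gamma)=G(A/\Gamma)$ on any C-system $A$. The presheaves $\Ob_n$ and $\wOb_n$ are of this form. For $A=CC(\cC,p)$ the presheaf $\uu G$ has a canonical extension $G_p$ to $\cC$. We call an almost representation \emph{global} if it comes from a representation of $G_p$, as $\mu_n$ and $\wt\mu_n$ do.

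In Section \ref{s.adm} we introduce admissible universes. They include the exponentiable ones and, more generally, those along which split epimorphisms have dependent products. In Section \ref{s.mu} we construct, for admissible $p$ and every finitely presentable C-system $T$, a global almost representation
$$\mu_T:\uu{h_T}\to int^\circ(Yo(V_T)),\qquad h_T=Hom(T,-).$$
In Section \ref{s.xi} we construct the morphisms $\xi_{\bPhi,T}$ by which universe category functors act on the $\mu_T$. The main result of \cite{Vpre} is the case where $\cC$ is locally cartesian closed and $T$ is free on one object or on one section.

The second part, which is the more substantial one, shows that these constructions cannot be extended. Sections \ref{s.real}--\ref{s.class} prove Theorem \ref{main}. It implies that the following conditions on $G$ are equivalent:
\begin{enumerate}
\item $G\cong h_T$ for a finitely presentable $T$;
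\item $\uu G$ has a global almost representation for every locally cartesian closed universe category;
\item $G$ preserves equalizers and $\uu G$ has an almost representation for every locally cartesian closed universe category.
\end{enumerate}
No accessibility of $G$ is assumed, and the almost representations for different universe categories are not assumed to be related to each other. The condition on equalizers cannot be omitted.

In Section \ref{s.cat} we show that all universes in a finitely complete $\cC$ are admissible if and only if split epimorphisms in $\cC$ have dependent products. This is strictly weaker than local cartesian closedness. For extensive locally presentable $\cC$, on the other hand, local cartesian closedness follows from the bare existence of almost representations of $\Ob_2$.

In Section \ref{s.ab} we return to a single universe. The presheaves $\Ob_n$ have global almost representations for $n\le a$, and the $\wOb_n$ for $n\le b$, where $1\le a,b\le\infty$. The pairs that occur are exactly those with $b\le a+1$. In particular, no finite set of levels implies the remaining ones.

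We do not classify the almost representations that exist ``by accident''. That is, we give no criterion for a single universe to have a non-global one, and no description of the functors that have almost representations without preserving equalizers.

We work with sets and classes and use global choice, so that, unlike \cite{Vpre}, the paper is not constructive. C-systems are small and other categories are locally small. All universe categories are assumed to be finitely complete, as the locally cartesian closed ones are. Following \cite{Vpre}, we use Problem--Construction pairs where the particular solution matters later. The standard facts that we need about the category $\CS$ of C-systems are in the appendix.

\section{Presheaves $\uu G$ and their almost representations}

\subsection{C-systems $CC_X$ and homomorphisms $H(\bPhi,f)$}\label{s.CCX}

We first recall some material from \cite{Vuniv} and \cite{Vpre}. A universe is a morphism $p:\wt U\to U$ with, for each $F:X\to U$, a chosen pullback $(X;F)$ with projections $p_F:(X;F)\to X$ and $Q(F):(X;F)\to\wt U$. For $f:X'\to X$ the induced morphism $(X';f\circ F)\to(X;F)$ is $Q(f,F)$. Iterated pullbacks are written $(X;F_1,\dots,F_n)$. The objects of length $n$ of $CC(\cC,p)$ are the sequences $(F_1,\dots,F_n)$ with $F_k:(pt;F_1,\dots,F_{k-1})\to U$. The functor $int$ takes such a sequence to $(pt;F_1,\dots,F_n)$, and the morphisms are those of $\cC$. The canonical projections and the $q$-morphisms are the $p_F$ and the $Q(f,F)$.

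A universe category functor $\bPhi=(\Phi,\phi,\wt\phi):(\cC,p)\to(\cC',p')$ consists of a functor $\Phi$ and morphisms $\phi:\Phi(U)\to U'$, $\wt\phi:\Phi(\wt U)\to\wt U'$. The functor must take $pt$ to a final object and the chosen pullbacks to pullbacks, and the morphisms must exhibit $\Phi(p)$ as a pullback of $p'$. By the pasting lemma $\Phi$ preserves all pullbacks of pullbacks of $p$, so universe category functors can be composed. By \cite[Section 4]{Vuniv}, $\bPhi$ defines a homomorphism $H:CC(\cC,p)\to CC(\cC',p')$ and isomorphisms $\psi(\Gamma):int(H(\Gamma))\to\Phi(int(\Gamma))$. If $\Phi$ is fully faithful and $\phi$ is invertible, then $H$ is an isomorphism.

For $X\in\cC$ the morphism $X\times p$ is a universe in $\cC/X$, with the chosen pullbacks of $p$. Set
$$CC_X=CC_X(\cC,p)=CC(\cC/X,X\times p).$$
Its objects are the sequences $(F_1,\dots,F_n)$ with $F_k:(X;F_1,\dots,F_{k-1})\to U$, and its morphisms are morphisms over $X$. We identify $CC_{pt}$ with $CC(\cC,p)$.

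\begin{problem}
For a universe category functor $\bPhi$ and a morphism $f:X'\to\Phi(X)$, to construct a homomorphism $H(\bPhi,f):CC_X(\cC,p)\to CC_{X'}(\cC',p')$, in such a way that $H(\bId,Id)=Id$ and
\begin{equation}\label{comp}
H(\bPhi,f)\circ H(\bPsi,g)=H(\bPhi\circ\bPsi,\,g\circ\Psi(f)).
\end{equation}
\end{problem}

\begin{construction}\label{c.H}
By the pasting lemma, $Z\mapsto X'\times_{\Phi(X)}\Phi(Z)$, with the morphisms induced by $\phi$ and $\wt\phi$, is a universe category functor $\cC/X\to\cC'/X'$. Let $H(\bPhi,f)$ be the homomorphism that it defines.

Explicitly, $(F_1,\dots,F_n)$ goes to $(F_1',\dots,F_n')$. The $F'_k$ and auxiliary morphisms $f_k:(X';F'_1,\dots,F'_k)\to\Phi((X;F_1,\dots,F_k))$ are determined by $f_0=f$ and
\begin{equation}\label{rec}
\begin{gathered}
F_k'=f_{k-1}\circ\Phi(F_k)\circ\phi,\\
f_k\circ\Phi(p_{F_k})=p_{F'_k}\circ f_{k-1},\qquad f_k\circ\Phi(Q(F_k))\circ\wt\phi=Q(F'_k).
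\end{gathered}
\end{equation}
Each $f_k$ is a pullback of $f$. A morphism $t$ from a sequence of length $n$ to a sequence of length $m$ goes to the unique $t'$ over $X'$ such that
\begin{equation}\label{recmor}
t'\circ f_m=f_n\circ\Phi(t),
\end{equation}
where $f_n$ and $f_m$ belong to the respective sequences.

By induction on $k$, the morphisms $g_k\circ\Psi(f_k)$ satisfy the equations \eqref{rec} for the pair $(\bPhi\circ\bPsi,g\circ\Psi(f))$. This gives \eqref{comp} on objects, and \eqref{recmor} then gives it on morphisms. For $(\bId,Id)$ all the $f_k$ are identities.
\end{construction}

We write $f^*=H(\bId,f)$. By \eqref{comp}, $X\mapsto CC_X$ is a functor $\cC^{op}\to\CS$.

For a C-system $A$ and $\Gamma\in A$, let $A/\Gamma$ be the contextual slice (see, for example, \cite[Appendix A.2]{BKS}). Its objects of length $n$ are the elements of
$$\Ob_n(\Gamma)=\{\Delta\mid l(\Delta)=l(\Gamma)+n,\ ft^n(\Delta)=\Gamma\},$$
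and its morphisms are the morphisms over $\Gamma$. The canonical pullbacks make $\Gamma\mapsto A/\Gamma$ a functor $A^{op}\to\CS$. A homomorphism $H$ induces homomorphisms $H/\Gamma$ between the slices.

For $G:\CS\to Sets$ define presheaves on $A$ and on $\cC$ by
$$\uu G(\Gamma)=G(A/\Gamma),\qquad G_p(X)=G(CC_X(\cC,p)).$$
For $n\ge1$ let $B_n(A)$ be the set of objects of $A$ of length $n$, and $\wt B_n(A)$ the set of sections of their canonical projections. Then $\uu{B_n}=\Ob_n$ and $\uu{\wt B_n}=\wOb_n$.

Let $A=CC(\cC,p)$. Deleting the initial segment $\Gamma$ from a sequence is an isomorphism $A/\Gamma\to CC_{int(\Gamma)}$. Under it, pullback along $f$ becomes $int(f)^*$ and $H/\Gamma$ becomes $H(\bPhi,\psi(\Gamma))$. Indeed, in both cases the defining recursion is \eqref{rec}, with the $f_k$ being the $q$-morphisms in the first case and the morphisms $\psi$ in the second. We use this to identify $\uu G$ with $int^\circ(G_p)$.

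\begin{definition}
An almost representation of $\uu G$ on $CC(\cC,p)$ is called global if it has the form $int^\circ(\eta)$ for an isomorphism $\eta:G_p\to Yo(V)$.
\end{definition}

Call an object of $\cC$ \emph{contextual} if it is isomorphic to some $int(\Gamma)$, and a \emph{fiber} of $p$ if it is isomorphic to some $(pt;F)$. Finite products of fibers are contextual. Since $int$ is fully faithful, an almost representation of $\uu G$ is the same as an isomorphism between the restrictions of $G_p$ and $Yo(V)$ to the full subcategory of contextual objects. This gives the following lemma.

\begin{lemma}\label{l.ctx}
Suppose that $\uu G$ has an almost representation on $CC(\cC,p)$. If $X=\colim X_j$ in $\cC$, and $X$ and all the $X_j$ are contextual, then $G_p(X)\to\lim G_p(X_j)$ is a bijection.
\end{lemma}

\subsection{Admissible universes}\label{s.adm}

We now omit $Yo$ where this causes no confusion. The endofunctor $D_p$ of $PreShv(\cC)$ is defined in \cite[Section 2.2]{Vpre} by
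$$D_p(P)(X)=\coprod_{F:X\to U}P((X;F)).$$
It is clear from this formula that $D_p$ preserves pullbacks. An element of $D_p^{n-1}(Y)(X)$ is a sequence $(F_1,\dots,F_{n-1})$ together with a morphism $(X;F_1,\dots,F_{n-1})\to Y$. Hence
\begin{equation}\label{BD}
(B_n)_p\cong D_p^{n-1}(U),\qquad(\wt B_n)_p\cong D_p^{n-1}(\wt U),
\end{equation}
where a section $s$ of $p_{F_n}$ corresponds to $(F_1,\dots,F_{n-1},s\circ Q(F_n))$. Naturality follows from \eqref{rec} and \eqref{recmor}. The restrictions of \eqref{BD} along $int$ are the isomorphisms $u_n$ and $\wt u_n$ of \cite[Section 2.5]{Vpre}.

For locally cartesian closed $\cC$, \cite[Section 2.6]{Vpre} gives representations $\eta_n:D_p^n(Y)\to Yo(I_p^n(Y))$. It defines $\mu_n$ and $\wt\mu_n$ by composing $u_n$ and $\wt u_n$ with $int^\circ(\eta_{n-1})$. These almost representations are therefore global.

\begin{lemma}\label{l.down}
Let $n\ge1$. If $D_p^n(U)$ is representable, then so is $D_p^{n-1}(U)$. If $D_p^n(\wt U)$ is representable, then so are $D_p^{n-1}(U)$ and $D_p^{n-1}(\wt U)$.
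\end{lemma}
\begin{proof}
Since $\cC$ is finitely complete, finite limits and retracts of representable presheaves are representable. The morphisms
$$w:U\to D_p(U),\ \ F\mapsto(F,p_F\circ F),\qquad \delta:U\to D_p(\wt U),\ \ F\mapsto(F,Q(F))$$
are sections of the first projections. So $D_p^{n-1}(U)$ is a retract both of $D_p^n(U)$ and of $D_p^n(\wt U)$.

It remains to treat $D_p^{n-1}(\wt U)$, and we may assume $n\ge2$. Let $R$ be the pullback along $w$ of the morphism $D_p^2(\wt U)\to D_p(U)$, $(F_1,F_2,e)\mapsto(F_1,F_2)$. An element of $R(X)$ is a morphism $F:X\to U$ together with a morphism $(X;F)\times_X(X;F)\to\wt U$. Composition with the first projection and with the diagonal makes $D_p(\wt U)$ a retract of $R$. Thus $D_p^{n-1}(\wt U)$ is a retract of
$$D_p^{n-2}(R)=D_p^n(\wt U)\times_{D_p^{n-1}(U)}D_p^{n-2}(U),$$
which is representable by the first paragraph.
\end{proof}

\begin{definition}\label{d.ab}
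Let $a(p)$, respectively $b(p)$, be the supremum of the $n\ge1$ for which $D_p^{n-1}(U)$, respectively $D_p^{n-1}(\wt U)$, is representable. The universe $p$ is called admissible if $b(p)=\infty$.
\end{definition}

By Lemma \ref{l.down}, $\Ob_n$ has a global almost representation if and only if $n\le a(p)$, and $\wOb_n$ has one if and only if $n\le b(p)$. The lemma also gives
\begin{equation}\label{ab}
b(p)\le a(p)+1.
\end{equation}

For $f:E\to B$ and $r:Y\to E$, a \emph{dependent product} of $r$ along $f$ is an object that represents the presheaf whose value at $X$ is the set of pairs formed by a morphism $X\to B$ and a morphism $X\times_BE\to Y$ over $E$.

\begin{lemma}\label{l.split}
If every split epimorphism with codomain $\wt U$ has a dependent product along $p$, then $p$ is admissible.
\end{lemma}
\begin{proof}
Suppose that $Y$ receives a morphism $g:\wt U\to Y$. Then $\wt U\times Y\to\wt U$ is a split epimorphism, and its dependent product $Y'$ along $p$ represents $D_p(Y)$. The object $Y'$ again receives a morphism from $\wt U$, namely $p\circ\delta\circ D_p(g)$. Start from $Y=\wt U$ and iterate.
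\end{proof}

\subsection{Isomorphisms $\eta_T$ and $\mu_T$}\label{s.mu}

Let $O_n$ and $\wt O_n$ be the C-systems that corepresent $B_n$ and $\wt B_n$ (Lemma \ref{l.app}).

\begin{problem}
For an admissible universe $p$ and every finitely presentable C-system $T$, to construct an object $V_T$ and isomorphisms
$$\eta_T:(h_T)_p\to Yo(V_T),\qquad\mu_T:\uu{h_T}\to int^\circ(Yo(V_T)),$$
such that $V_T$ is a contravariant functor of $T$ taking finite colimits to limits, and $\eta_T$ and $\mu_T$ are natural in $T$.
\end{problem}

\begin{construction}\label{c.mu}
The functor $T\mapsto(h_T)_p$ takes colimits to limits. So the C-systems $T$ for which $(h_T)_p$ is representable are closed under finite colimits. They include all the $O_n$ and $\wt O_n$, by \eqref{BD} and Lemma \ref{l.down}. By Lemma \ref{l.app} they include all finitely presentable C-systems. Choose representations $\eta_T$ and set $\mu_T=int^\circ(\eta_T)$. By the Yoneda lemma there is a unique functor structure on $T\mapsto V_T$ for which $\eta_T$ is natural, and it takes finite colimits to limits.

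When $\cC$ is locally cartesian closed we choose $V_{O_n}=I_p^{n-1}(U)$ and $V_{\wt O_n}=I_p^{n-1}(\wt U)$, with the representations $\eta_{n-1}$. Then $\mu_{O_n}=\mu_n$ and $\mu_{\wt O_n}=\wt\mu_n$.
\end{construction}

Admissibility is necessary for the existence of all the $\eta_T$, as one sees by taking $T=\wt O_n$. One may think of $T$ as a finite list of premises of an inference rule, with equations allowed. For instance, $T=\wt O_1\amalg_{O_1}\wt O_1$ gives the presheaf of pairs of terms of the same type.

\subsection{Universe category functors and the isomorphisms $\mu_T$}\label{s.xi}

\begin{problem}
Let $\bPhi:(\cC,p)\to(\cC',p')$ be a universe category functor, with $p$ and $p'$ admissible. To construct morphisms $\xi_{\bPhi,T}:\Phi(V_T)\to V'_T$, natural in the finitely presentable C-system $T$, such that for all $x\in\uu{h_T}(\Gamma)$
\begin{equation}\label{xi}
\mu'_T(x\circ(H/\Gamma))=\psi(\Gamma)\circ\Phi(\mu_T(x))\circ\xi_{\bPhi,T},
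\end{equation}
and such that $\xi_{\bId,T}=Id$ and $\xi_{\bPhi\circ\bPsi,T}=\Psi(\xi_{\bPhi,T})\circ\xi_{\bPsi,T}$.
\end{problem}

\begin{construction}
Let $v=\eta_T^{-1}(Id_{V_T}):T\to CC_{V_T}$ and set
$$\xi_{\bPhi,T}=\eta'_T(v\circ H(\bPhi,Id_{\Phi(V_T)})).$$
Let $x:T\to CC_X$ and $f:X'\to\Phi(X)$. Put $m=\eta_T(x)$, so that $x=v\circ m^*$. By \eqref{comp} we have $m^*\circ H(\bPhi,f)=H(\bPhi,Id)\circ(f\circ\Phi(m))^*$. Therefore
\begin{equation}\label{xi2}
\eta'_T(x\circ H(\bPhi,f))=f\circ\Phi(\eta_T(x))\circ\xi_{\bPhi,T}.
\end{equation}
For $f=\psi(\Gamma)$ this is \eqref{xi}. For a homomorphism $t:S\to T$, apply \eqref{xi2} to $t\circ v$ and $f=Id$. This gives $\xi_{\bPhi,T}\circ V'_t=\Phi(V_t)\circ\xi_{\bPhi,S}$, which is naturality. The formula for $\bPhi\circ\bPsi$ follows from \eqref{comp} and from \eqref{xi2} for $\bPsi$, applied to $v\circ H(\bPhi,Id)$. The formula for $\bId$ is immediate.
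\end{construction}

\begin{remark}
The functor $\Phi$ need not preserve the finite limits from which $V_T$ is built.

In the notation of \cite[Section 3]{Vpre}, the recursion \eqref{rec} says that $H(\bPhi,Id)$ acts on $d\in D_p^{n-1}(U)(X)$ by $d\mapsto\bPhi^{n-1}(d)\circ\phi$, and similarly for $\wt U$. So in the locally cartesian closed case $\xi_{\bPhi,O_n}$ and $\xi_{\bPhi,\wt O_n}$ are the morphisms $\xi_{\bPhi,n-1}$ and $\wt\xi_{\bPhi,n-1}$ defined there, and \eqref{xi} becomes the result of \cite[Section 3.4]{Vpre}.
\end{remark}

\section{Necessity}

In this part ``topos'' means an elementary topos with a natural numbers object. In categories of presheaves, the final object and the chosen pullbacks are always computed objectwise by fixed set-theoretic formulas.

\subsection{Diagrams of C-systems and the universes $p_0$, $p_1$, $p_2$}\label{s.real}

\begin{lemma}\label{l.cont}
If $p$ is admissible, then $X\mapsto CC_X$ takes colimits in $\cC$ to limits in $\CS$.
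\end{lemma}
\begin{proof}
The presheaves $(B_n)_p$ and $(\wt B_n)_p$ are representable. The functors $B_n$ and $\wt B_n$ preserve limits and jointly reflect isomorphisms (Lemma \ref{l.app}).
\end{proof}

Every C-system comes from a universe in its own category of presheaves \cite{Vuniv,KL}. We need a version of this construction for diagrams.

\begin{problem}
For a small diagram $A:J\to\CS$, to construct a small category $K$, a universe $p_0$ in $\cE=PreShv(K)$, a functor $Y:J^{op}\to\cE$, and isomorphisms $A_j\to CC_{Y_j}(\cE,p_0)$ natural in $j$.
\end{problem}

\begin{construction}\label{c.real}
The objects of $K$ are the pairs $(j,\Gamma)$ with $\Gamma\in A_j$. A morphism $(j',\Gamma')\to(j,\Gamma)$ is a pair $(\alpha,f)$ with $\alpha:j\to j'$ and $f:\Gamma'\to A_\alpha(\Gamma)$. Composition is given by $(\alpha',f')\circ(\alpha,f)=(\alpha\circ\alpha',f'\circ A_{\alpha'}(f))$. Let
$$U_0(j,\Gamma)=\Ob_1(\Gamma),\qquad\wt U_0(j,\Gamma)=\wOb_1(\Gamma),$$
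computed in $A_j$, with $(\alpha,f)$ acting by $f^*(A_\alpha(-))$. Let $p_0$ take a section to its codomain. We regard $K$ as a full subcategory of $\cE$ and put $Y_j=(j,pt)$, $Y_\alpha=(\alpha,Id)$.

An element $\Delta\in\Ob_1(\Gamma)$ defines a morphism $F_\Delta:(j,\Gamma)\to U_0$. The diagonal section $\Delta\to p_\Delta^*(\Delta)$ defines a morphism $(j,\Delta)\to\wt U_0$ over $F_\Delta$. These exhibit $(j,\Delta)\to(j,\Gamma)$ as a pullback of $p_0$. Indeed, the lifts of $(\alpha,f)$ to $(j,\Delta)$ are the lifts of $f$ to $A_\alpha(\Delta)$, and these correspond to the sections of the projection of $\Delta'=f^*(A_\alpha(\Delta))$. Moreover,
\begin{equation}\label{FQ}
F_{\Delta'}=(\alpha,f)\circ F_\Delta,\qquad(\alpha,q(f,A_\alpha(\Delta)))\ \text{ corresponds to }\ Q((\alpha,f),F_\Delta).
\end{equation}
The second statement holds because $(\alpha,q(f,A_\alpha(\Delta)))$ lies over $(\alpha,f)$ and takes the diagonal section of $\Delta$ to that of $\Delta'$.

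By induction on the length of $\Gamma\in A_j$, define an object $c(\Gamma)$ of $CC_{Y_j}$ and an isomorphism $e_\Gamma:(j,\Gamma)\to(Y_j;c(\Gamma))$ over $Y_j$. For $pt$ take the empty sequence and the identity. For $\Delta\in\Ob_1(\Gamma)$ take $c(\Delta)=(c(\Gamma),e_\Gamma^{-1}\circ F_\Delta)$, and let $e_\Delta$ be the comparison of the two pullbacks. On morphisms put $c(f)=e^{-1}\circ(Id,f)\circ e$.

The functor $c$ is bijective on objects by the Yoneda lemma. It is fully faithful, because a morphism $(\alpha,f):(j,\Gamma')\to(j,\Gamma)$ lies over $Y_j$ exactly when $\alpha=Id$. It preserves lengths, $ft$ and projections, so it is a homomorphism by \eqref{FQ} with $\alpha=Id$.

Finally take $f=Id$ in \eqref{FQ}. Induction on length shows that $Y_\alpha^*(c(\Gamma))=c(A_\alpha(\Gamma))$, and that the auxiliary morphisms of \eqref{rec} correspond to the morphisms $(\alpha,Id):(j',A_\alpha(\Gamma))\to(j,\Gamma)$. Naturality on morphisms then follows from \eqref{recmor}, since $(Id,A_\alpha(t))\circ(\alpha,Id)=(\alpha,Id)\circ(Id,t)$.
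\end{construction}

An almost representation only gives information about contextual objects, and the $Y_j$ need not be contextual. The next lemma enlarges the universe so that they are, in a way that can be undone by an equalizer.

\begin{lemma}\label{l.enl}
Let $p_0$ be a universe in $\cE=PreShv(K)$ and let $\mathcal X$ be a set of objects of $\cE$. There are universes $p_1$ and $p_2$, each having all the elements of $\mathcal X$ as fibers, and equalizer diagrams
$$CC_X(\cE,p_0)\to CC_X(\cE,p_1)\rightrightarrows CC_X(\cE,p_2)$$
natural in $X\in\cE$.
\end{lemma}
\begin{proof}
Let $q$ be the coproduct of the morphisms $Z\to pt$ for $Z\in\mathcal X$. Put $p_1=p_0\amalg q$ and $p_2=p_0\amalg q\amalg q$. The identity functor and the coproduct inclusions give universe category functors $\iota:p_0\to p_1$ and $\kappa,\kappa':p_1\to p_2$ with $\iota\circ\kappa=\iota\circ\kappa'$. Here $\kappa$ and $\kappa'$ use different copies of $q$, so their equalizer on the base of $p_1$ is the base $U_0$ of $p_0$. By \eqref{comp} the homomorphisms $H(-,Id_X)$ form a fork natural in $X$.

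All the auxiliary morphisms $f_k$ of these homomorphisms are invertible. So $H(\iota,Id)$ is fully faithful. By induction on length it is injective on objects, and its image consists of the sequences all of whose terms factor through $U_0$.

Consider any other sequence, and let $F_k$ be its first term that does not factor through $U_0$. The segment $(F_1,\dots,F_{k-1})$ is in the image of $H(\iota,Id)$. Since $\iota\circ\kappa=\iota\circ\kappa'$, the proof of \eqref{comp} shows that $\kappa$ and $\kappa'$ give the same $f_{k-1}$ for this segment. The $k$-th terms of the two images are then $f_{k-1}\circ F_k\circ\kappa$ and $f_{k-1}\circ F_k\circ\kappa'$, and these are different. Thus the equalizer has the same objects as the image of $H(\iota,Id)$. It equals this image because the image is a full subcategory.
\end{proof}

\subsection{Toposes $\cC_I$ and their generic points}\label{s.gen}

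Say that $G:\CS\to Sets$ has \emph{property (AR)} if $\uu G$ has an almost representation on $CC(\cC,p)$ for every universe $p$ in every small topos $\cC$.

The word ``small'' can be dropped here. In a topos with a universe, any set of objects lies in a small full subcategory that contains $p$, the subobject classifier and the natural numbers object, and is closed under finite limits, exponentials and the chosen pullbacks. This subcategory is a topos, and it has the same C-systems $CC_X$.

Throughout this section we fix a universe $p$ in $\cE=PreShv(K)$, a directed poset $J$, and an inverse system $Z:J^{op}\to\cE$. We assume that every $Z_j$ is a fiber of $p$, and that there are base points $pt\to Z_j$ preserved by the transition morphisms. Put
$$B=\colim_jCC_{Z_j}(\cE,p).$$

\begin{lemma}\label{l.key}
If $G$ has property (AR), then the canonical function
$$\theta:\colim_jG(CC_{Z_j}(\cE,p))\to G(B)$$
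is injective. If in addition $G=h_T$ for some C-system $T$, then $\theta$ is bijective.
\end{lemma}

We will adjoin to $\cE$ many generic points of the system $Z$. An almost representing object can involve only a few of them, and we test it against one of the others. Adjoining points by means of a directed colimit of slices is a classical device, see \cite{Freyd}.

\begin{proof}
\emph{Step 1: the toposes $\cC_I$.} Choose an uncountable strong limit cardinal $\lambda$ greater than the cardinalities of $K$, $J$, $U$, $\wt U$ and the $Z_j$, and greater than that of $T$ in the second case. For $P\in\cE$ of cardinality less than $\lambda$, let $\cE[P]$ be the category of presheaves of cardinality less than $\lambda$ on the category of elements of $P$. It is a topos equivalent to $\cE[pt]/P$, and its sets of morphisms have cardinality less than $\lambda$. We give it the universe obtained by restricting $p$.

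A morphism $P'\to P$ defines a restriction functor $\cE[P]\to\cE[P']$. It corresponds to a pullback functor between slices, so it preserves the topos structure. These functors compose strictly, and they preserve $p$, $pt$ and the chosen pullbacks strictly.

For a set $I$ put
$$\cC_I=\colim_{S,j}\cE[Z_j^S],$$
where $S$ runs through the finite subsets of $I$ and $j$ through $J$. This is a directed colimit. Any instance of the universal properties that define a topos involves finitely many objects, morphisms and equations, and so can be checked at one stage. Hence $\cC_I$ is a topos with a universe, which we still call $p$. Its sets of morphisms have cardinality at most $\lambda+|I|$. We have $\cC_\emptyset=\cE[pt]$. We regard this as a full subcategory of $\cE$, and it has the same C-systems $CC_X$.

For $i\in I$, the $i$-th projection $Z_j^S\to Z_j$ defines a point $z_{i,j}:pt\to Z_j$ in $\cC_I$. These points are compatible as $j$ varies. For finite $S\subset I$ they combine into a point $z_{S,j}:pt\to Z_j^S$.

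Let $\sigma$ be a partial function from $I$ to $I'$. It defines morphisms $Z_j^{\sigma(S)}\to Z_j^S$, whose $i$-th component is the $\sigma(i)$-th projection if $\sigma(i)$ is defined, and is constant at the base point otherwise. These give a functor $\sigma_*:\cC_I\to\cC_{I'}$, which depends functorially on $\sigma$. It is the identity on $\cC_\emptyset$, preserves the chosen pullbacks strictly, and takes $z_{i,j}$ to $z_{\sigma(i),j}$ when $\sigma(i)$ is defined. In particular, for $I'\subset I$ we may regard $\cC_{I'}$ as a subcategory of $\cC_I$, not full in general, and it is a retract of $\cC_I$. The functors $\sigma_*$ act on the C-systems $CC_X$ term by term. By \eqref{comp} they carry $f^*$ to $\sigma_*(f)^*$.

\emph{Step 2: two properties of the generic points.} For $I'\subset I$ and $V\in\cC_{I'}$, the function
\begin{equation}\label{gen}
\colim_{S\subset I\setminus I',\ j}Mor_{\cC_{I'}}(Z_j^S,V)\to Mor_{\cC_I}(pt,V),\qquad m\mapsto z_{S,j}\circ m,
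\end{equation}
is a bijection. To see this, let $V$ be defined at the stage $(S',k)$ of $\cC_{I'}$. The morphisms $Z_j^S\to V$ in $\cE[Z_k^{S'}]$ correspond to the morphisms $pt\to V$ in $\cE[Z_k^{S'}\times Z_j^S]$. Pass to the colimit over $S',k,S,j$, in which the indices with $j=k$ are cofinal.

Next, for $i\in I$, the composites $CC_{Z_j}(\cC_\emptyset,p)\to CC_{Z_j}(\cC_{\{i\}},p)\xrightarrow{z_{i,j}^*}CC(\cC_{\{i\}},p)$ define a homomorphism
$$\zeta_i:B\to CC(\cC_{\{i\}},p)\subset CC(\cC_I,p).$$
It is injective. Indeed, $CC(\cC_{\{i\}},p)=\colim_jCC(\cE[Z_j],p)$. By Construction \ref{c.H}, $\zeta_i$ is the colimit of the homomorphisms defined by the equivalences $\cE[pt]/Z_j\to\cE[Z_j]$, and these homomorphisms are isomorphisms.

Now fix $I$ with $|I|>\lambda$. Property (AR) gives an object $V\in\cC_I$ and bijections
$$\mu:G(CC_X(\cC_I,p))\to Mor_{\cC_I}(X,V),$$
natural in the contextual object $X$. The objects $Z_j^r$, $r\ge0$, are contextual.

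\emph{Step 3: injectivity.} Let $y,y'\in G(CC_{Z_j}(\cC_\emptyset,p))$ have the same image in $G(B)$. Map them to $G(CC_{Z_j}(\cC_I,p))$ and apply $\mu$, to obtain $m,m':Z_j\to V$. Choose $i\in I$ such that $V$, $m$ and $m'$ lie in $\cC_{I\setminus\{i\}}$.

By the definition of $\zeta_i$ and the naturality of $\mu$, we have $z_{i,j}\circ m=z_{i,j}\circ m'$. By the injectivity of \eqref{gen}, the morphisms $m$ and $m'$ have the same restriction to $Z_k$ for some $k\ge j$. Hence $y$ and $y'$ have the same image in $G(CC_{Z_k}(\cC_I,p))$. Applying the retraction $\cC_I\to\cC_\emptyset$, we see that they have the same image in $G(CC_{Z_k}(\cC_\emptyset,p))$.

\emph{Step 4: surjectivity for $G=h_T$.} We claim that there is $I'\subset I$ with $|I'|\le\lambda$ and $V\in\cC_{I'}$ that has the following property: for all $j$ and $r$ and all $m:Z_j^r\to V$ in $\cC_{I'}$, the homomorphism $\mu^{-1}(m):T\to CC_{Z_j^r}(\cC_I,p)$ factors through $CC_{Z_j^r}(\cC_{I'},p)$.

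Start with a finite $I_0$ such that $V\in\cC_{I_0}$. If $|I_n|\le\lambda$, there are at most $\lambda$ triples $(j,r,m)$ with $m$ in $\cC_{I_n}$. Each $\mu^{-1}(m)$ involves at most $\lambda$ objects and morphisms of $\cC_I$, and each of these involves finitely many elements of $I$. Add all these elements to $I_n$ to get $I_{n+1}$. The union $I'$ of the $I_n$ has the claimed property.

Let $x:T\to B$, and choose $i\in I\setminus I'$. By the surjectivity of \eqref{gen},
$$\mu(x\circ\zeta_i)=z_{S,j}\circ m$$
for some finite $S\subset I\setminus I'$ and some $m:Z_j^S\to V$ in $\cC_{I'}$. Identify $Z_j^S$ with $Z_j^r$ by numbering $S$, and put $y=\mu^{-1}(m)$. Then $y$ takes values in $CC_{Z_j^r}(\cC_{I'},p)$, and by the naturality of $\mu$
\begin{equation}\label{xy}
x\circ\zeta_i=y\circ z_{S,j}^*.
\end{equation}

Let $\sigma$ be the partial function from $I$ to $\{i\}$ that is defined exactly on $I\setminus I'$. The functor $\sigma_*$ is the identity on $\cC_{\{i\}}$. It takes $z_{S,j}$ to $z_{i,j}\circ d$, where $d:Z_j\to Z_j^r$ is the diagonal. It maps $\cC_{I'}$ into $\cC_\emptyset$, and so takes $y$ to a homomorphism $y_0:T\to CC_{Z_j^r}(\cC_\emptyset,p)$. Applying $\sigma_*$ to \eqref{xy} we obtain
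$$x\circ\zeta_i=\theta(y_0\circ d^*)\circ\zeta_i.$$
Since $\zeta_i$ is injective, $x=\theta(y_0\circ d^*)$.
\end{proof}

\subsection{The functors $G$ that have almost representations}\label{s.class}

\begin{lemma}\label{l.lim}
Suppose that $G$ has property (AR) and preserves equalizers. Then:
\begin{enumerate}
\item $G$ preserves small limits;
\item for every directed diagram $A$ in $\CS$, the function $\colim G(A_j)\to G(\colim A_j)$ is injective, and it is bijective if $G$ is corepresentable.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a small diagram $A$, use Construction \ref{c.real} to write $A_j=CC_{Y_j}(\cE,p_0)$.

(1) Let $X=\colim Y_j$. By Lemma \ref{l.cont} we have $CC_X(\cE,p_0)=\lim A_j$. Apply Lemma \ref{l.enl} to the set formed by $X$ and the $Y_j$. By Lemma \ref{l.ctx}, the function $G_p(X)\to\lim G_p(Y_j)$ is bijective for $p=p_1$ and $p=p_2$. Since $G$ preserves equalizers, $G_{p_0}$ is the equalizer of $G_{p_1}\rightrightarrows G_{p_2}$. So the function is bijective for $p=p_0$, which is the assertion.

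(2) Let $Z_j=Y_j\amalg pt$, with the second summand as base point. Apply Lemma \ref{l.enl} to the set formed by $pt$ and the $Z_j$. For $s=0,1,2$ let
$$\theta_s:\colim G(CC_{Y_j}(\cE,p_s))\to G(\colim CC_{Y_j}(\cE,p_s))$$
be the canonical function.

Let $s=1$ or $2$, and put $L=CC(\cE,p_s)$. By Lemma \ref{l.cont} we have $CC_{Z_j}=CC_{Y_j}\times L$. Directed colimits commute with finite limits in $\CS$ and in $Sets$, and $G$ preserves products by (1). So the function $\theta$ of Lemma \ref{l.key} for $p_s$ and $Z$ is $\theta_s\times Id_{G(L)}$.

The set $G(L)$ is not empty. To see this, take a point of the base of $p_s$ whose fiber is $pt$. The sequences all of whose terms are constant at this point form a full subsystem of $L$. It has one object of each length and one morphism between any two objects. It is therefore a final object of $\CS$, and $G$ takes it to a one-element set.

By Lemma \ref{l.key}, $\theta_1$ and $\theta_2$ are thus injective, and they are bijective if $G$ is corepresentable. By Lemma \ref{l.enl}, the domain and the codomain of $\theta_0$ are the equalizers of the pairs of functions between the domains, respectively the codomains, of $\theta_1$ and $\theta_2$. Hence the same conclusions hold for $\theta_0$.
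\end{proof}

\begin{theorem}\label{main}
For a functor $G:\CS\to Sets$ the following are equivalent:
\begin{enumerate}
\item $G\cong h_T$ for a finitely presentable C-system $T$;
\item $\uu G$ has a global almost representation for every admissible universe;
\item $\uu G$ has a global almost representation for every universe in a small topos;
\item $G$ preserves equalizers, and $\uu G$ has an almost representation for every universe in a small topos.
\end{enumerate}
\end{theorem}

Toposes are locally cartesian closed, and universes in locally cartesian closed categories are admissible. So the theorem contains the equivalence stated in the introduction.

\begin{proof}
Construction \ref{c.mu} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(4). Apply Construction \ref{c.real} to a parallel pair $A$ in $\CS$, and let $X$ be the coequalizer of the pair $Y$. By Lemma \ref{l.cont}, $CC_X$ is the equalizer of $A$. Pass to a small full subcategory containing $X$ and the $Y_j$, as at the beginning of Section \ref{s.gen}. There $X$ is still the coequalizer and $G_{p_0}$ is representable. So $G(CC_X)$ is the equalizer of $G(A)$.

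(4)$\Rightarrow$(1). By Lemma \ref{l.lim}, $G$ preserves small limits. We show that it satisfies the solution set condition.

Let $x\in G(A)$. Since $G$ preserves monomorphisms and their intersections, there is a least subobject of $A$ from which $x$ comes. Replace $A$ by this subobject. Then any two homomorphisms $g,g'$ out of $A$ with $G(g)(x)=G(g')(x)$ are equal, because $x$ comes from their equalizer.

Write $A$ as a directed colimit of finitely presentable C-systems $A_j$, and let $R_j=A\amalg_{A_j}A$. The colimit of the $R_j$ is $A\amalg_AA=A$. So the two images of $x$ in $G(R_j)$ become equal in $G(\colim R_j)$. By Lemma \ref{l.lim}(2) they are equal in $G(R_k)$ for some $k$. The two coprojections $A\to R_k$ are then equal, which means that $A_k\to A$ is an epimorphism.

Up to isomorphism there is only a set of finitely presentable C-systems, and $\CS$ is co-wellpowered. So the C-systems $A$ obtained in this way form, up to isomorphism, a set. This is a solution set for $G$. By the representability theorem \cite[V.6]{MacLane}, $G\cong h_T$ for some $T$. Now Lemma \ref{l.lim}(2) says that $h_T$ preserves directed colimits, that is, that $T$ is finitely presentable.
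\end{proof}

\begin{example}
The condition on equalizers cannot be removed from (4). Let $G(A)$ be a one-element set if $B_1(A)\ne\emptyset$, and empty otherwise. Then $\uu G$ has an almost representation for every universe category. If there is a morphism $pt\to U$, take $V=pt$. If there is none, then $CC(\cC,p)$ has just one object and we can take $V=U$.

However, $G$ is not corepresentable. Take for $p$ the identity of a two-element set. The transposition induces an automorphism of $CC(Sets,p)$ that fixes no object of length one, and $G$ does not preserve its equalizer with the identity.
\end{example}

\begin{remark}
Grothendieck toposes would not suffice in Theorem \ref{main}. If $G$ preserves limits, then $G_p$ takes colimits to limits by Lemma \ref{l.cont}, and on a Grothendieck topos such a presheaf is representable. Conversely, the argument for (3)$\Rightarrow$(4) applies to diagrams of any shape. So $\uu G$ has global almost representations on all Grothendieck toposes if and only if $G$ preserves small limits.
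\end{remark}

\subsection{The categories in which all universes are admissible}\label{s.cat}

\begin{theorem}\label{t.cat}
For a finitely complete category $\cC$ the following are equivalent:
\begin{enumerate}
\item for every universe in $\cC$ and every finitely presentable $T$, the presheaf $\uu{h_T}$ has a global almost representation;
\item for every universe in $\cC$, the presheaf $\wOb_2$ has a global almost representation;
\item every split epimorphism $r:Y\to E$ has a dependent product along every morphism $f:E\to B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{l.split} and Construction \ref{c.mu} give (3)$\Rightarrow$(1), and (2) is a special case of (1).

Assume (2). Regard $f$ and $p=r\circ f$ as universes. By \eqref{BD}, $D_p(Y)$ is representable. The object $E$ is a retract of $Y$ over $B$. Therefore $D_f(Y)$ is a retract of $D_p(Y)$, and $D_f(E)$ is a retract of $D_f(Y)$. So both are representable. The presheaf that defines the dependent product is the pullback of $D_f(r):D_f(Y)\to D_f(E)$ along $\delta:B\to D_f(E)$, and is therefore representable.
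\end{proof}

\begin{example}
Let $L=\{0,x,y,z,1\}$ be the lattice in which $x,y,z$ are pairwise incomparable, and let $\cC=L\times Sets$. Split epimorphisms in $L$ are identities, so $\cC$ satisfies (3). Let $p=(x\le1,\,p')$, where $p'$ is any function. The presheaf $D_p((0,pt))$ is non-empty at $(l,\emptyset)$ exactly when $l\wedge x=0$. This holds for $y$ and $z$ but not for $y\vee z$, so the presheaf is not representable. Thus $p$ is admissible, but it is not exponentiable, and the weaker hypothesis proposed in the introduction to \cite{Vpre} fails for it.
\end{example}

Recall that a finitely complete category is extensive if it has finite coproducts which are disjoint and stable under pullback. In the next theorem the almost representations are not assumed to be global.

\begin{theorem}
An extensive locally presentable category $\cC$ is locally cartesian closed if and only if $\Ob_2$ has an almost representation for every universe in $\cC$.
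\end{theorem}
\begin{proof}
One direction is the result of \cite{Vpre}. For the other, the slices of $\cC$ are locally presentable, so by the adjoint functor theorem it is enough to show that colimits are stable under pullback. Let $X=\colim X_j$, let $f:E\to X$, and let $c:\colim(X_j\times_XE)\to E$ be the comparison morphism. We show that $Mor(c,Y)$ is bijective for every $Y$.

Let $p$ be the coproduct of the six morphisms
$$f,\qquad X\to pt,\qquad\textstyle\coprod_jX_j\to pt,\qquad pt\to pt,\qquad\emptyset\to pt,\qquad\emptyset\to Y.$$
By extensivity each of them is the pullback of $p$ along the inclusion of its codomain in $U$. So $X$, $\coprod X_j$, $pt$ and $\emptyset$ are fibers. Each $X_j$ is contextual: it is the pullback of $p$ along the morphism $\coprod X_j\to U$ that sends $X_j$ to the point with fiber $pt$ and the other summands to the point with fiber $\emptyset$.

By Lemma \ref{l.ctx} and \eqref{BD}, the function $D_p(U)(X)\to\lim D_p(U)(X_j)$ is bijective. It lies over the bijection $Mor(X,U)\to\lim Mor(X_j,U)$. Its restriction to the elements over the inclusion $X\to U$ is $Mor(c,U)$, which is therefore bijective.

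The objects $W$ for which $Mor(c,W)$ is bijective are closed under retracts and limits. The objects $Y\amalg pt$ and $pt\amalg pt$ are retracts of $U$, and $Y=(Y\amalg pt)\times_{pt\amalg pt}pt$. So $Mor(c,Y)$ is bijective.
\end{proof}

In particular, the categories of small categories, of groupoids and of posets all contain universes for which $\Ob_2$ has no almost representation.

\subsection{The numbers $a(p)$ and $b(p)$}\label{s.ab}

\begin{theorem}
Let $a,b\in\{1,2,\dots,\infty\}$. There is a universe $p$ in a finitely complete category with $a(p)=a$ and $b(p)=b$ if and only if $b\le a+1$. The category can be taken to be a pretopos, and $p$ can be chosen so that $\Ob_n$ for $n>a$ and $\wOb_n$ for $n>b$ have no almost representations, global or not.
\end{theorem}
\begin{proof}
Necessity is \eqref{ab}. If $b=\infty$, then $a=\infty$ and any universe in a topos will do. Let $b<\infty$ and put $d=b-a$, where $d=-\infty$ is allowed. Then $d\le1$ and $d\le b-1$. We read $\aleph_s$ as $\aleph_0$ when $s<0$.

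For $k\ge0$ write $[k]=\{1,\dots,k\}$. For $e\in\{0,d\}$ let $W_e(k)$ consist of a symbol $\bot$ and of all tuples $(\gamma;i_1,\dots,i_r)$, where $r\ge0$, the $i_1,\dots,i_r$ are distinct elements of $[k]$, and $\gamma<\aleph_{r+e}$ is an ordinal. Put $M(k)=[k]\amalg W_0(k)$. Then $|W_e(k)|=\aleph_{k+e}$ and $|M(k)|=\aleph_k$.

A function $\sigma:[k]\to M(k')$ defines a function $W_e(k)\to W_e(k')$. It takes $(\gamma;i_1,\dots,i_r)$ to $(\gamma;\sigma(i_1),\dots,\sigma(i_r))$ if the $\sigma(i_s)$ are distinct elements of $[k']$, and it takes everything else to $\bot$. Together with $\sigma$ itself this gives a function $M(k)\to M(k')$, which we use to compose such $\sigma$. These actions respect identities and composition, because an element of $W_0$ is never taken to an element of $[k']$. We obtain a category $K$ whose objects are the natural numbers and whose morphisms $k'\to k$ are the functions $[k]\to M(k')$. Both $W_d$ and $M$ are presheaves on $K$, and $Yo(k)=M^k$.

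Let $\cC\subset PreShv(K)$ be the full subcategory of those $Y$ for which
$$|Y(k)|\le\aleph_{k+b-1}\quad\text{for all }k.$$
It is closed under finite limits and finite colimits, so it is a pretopos. It contains $M$ and $W_d$. Let $\wt U=M$ and $U=W_d\amalg pt$, and let $p$ map $M$ to the second summand. Then $M$ is a fiber, so all the $M^k$ are contextual.

Compute $I_p$ in $PreShv(K)$. For $F\in U(k)$, the pullback $(M^k;F)$ is empty if $F\in W_d(k)$, and is $M^{k+1}$ otherwise. So $I_p(Y)(k)=W_d(k)\amalg Y(k+1)$. Using $d\le1$ we get
$$|I_p^{n-1}(U)(k)|=\aleph_{k+n-1+d},\qquad|I_p^{n-1}(\wt U)(k)|=\aleph_{k+n-1}.$$
Hence $I_p^{n-1}(U)\in\cC$ if and only if $n\le a$, and $I_p^{n-1}(\wt U)\in\cC$ if and only if $n\le b$.

Let $Y$ be $U$ or $\wt U$. The presheaf $D_p^{n-1}(Y)$ on $\cC$ is the restriction of $Mor(-,I_p^{n-1}(Y))$. If $I_p^{n-1}(Y)\in\cC$, it is representable. If not, its value at some $M^k$ has cardinality greater than $\aleph_{k+b-1}$, and hence greater than that of $Mor(M^k,V)$ for any $V\in\cC$. Since $M^k$ is contextual, there is then no almost representation.
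\end{proof}

\section{Appendix: the category of C-systems}

The definition of a C-system in \cite{Vsub} is finitary and essentially algebraic, if one takes a sort for the objects of each length and a sort for the morphisms with each pair of lengths of domain and codomain. So $\CS$ is locally finitely presentable \cite[Theorem 3.36]{AR}, and its limits and directed colimits are computed sort by sort. In particular, $\CS$ is complete and cocomplete, and directed colimits in it commute with finite limits. Like every locally presentable category it is wellpowered, and it is co-wellpowered \cite[Theorem 1.58]{AR}.

\begin{lemma}\label{l.app}
The functors $B_n$ and $\wt B_n$, $n\ge1$, are corepresented by finitely presentable C-systems $O_n$ and $\wt O_n$, and they jointly reflect isomorphisms. The finitely presentable C-systems form the closure of the $O_n$ and $\wt O_n$ under finite colimits.
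\end{lemma}
\begin{proof}
These functors preserve limits and directed colimits. A set-valued functor with these properties on a locally finitely presentable category is corepresented by a finitely presentable object \cite[Theorem 1.66]{AR}.

Let $H$ induce bijections on all the $B_n$ and $\wt B_n$. Then $H$ is bijective on objects. For $l(\Delta)>0$, a morphism $\Gamma\to\Delta$ is the same as a morphism $g:\Gamma\to ft(\Delta)$ together with a section of the projection of $g^*(\Delta)$. Induction on $l(\Delta)$ now shows that $H$ is fully faithful, so it is an isomorphism.

Thus the $O_n$ and $\wt O_n$ form a strong generator. In a cocomplete category with a small strong generator consisting of finitely presentable objects, the finitely presentable objects form the closure of the generator under finite colimits \cite[Theorem 7.2]{Kelly}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
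Ji\v{r}\'{\i} Ad\'amek and Ji\v{r}\'{\i} Rosick\'y.
\newblock {\em Locally presentable and accessible categories}, volume 189 of {\em London Math. Soc. Lecture Note Series}.
\newblock Cambridge University Press, 1994.

\bibitem{BKS}
Rafa\"el Bocquet, Ambrus Kaposi and Christian Sattler.
\newblock For the metatheory of type theory, internal sconing is enough.
\newblock arXiv:2302.05190, 2023.

\bibitem{Cartmell}
John Cartmell.
\newblock Generalised algebraic theories and contextual categories.
\newblock {\em Ann. Pure Appl. Logic}, 32(3):209--243, 1986.

\bibitem{Freyd}
Peter Freyd.
\newblock Aspects of topoi.
\newblock {\em Bull. Austral. Math. Soc.}, 7:1--76, 1972.

\bibitem{HuaXu}
Joseph Hua and Yiming Xu.
\newblock Polynomial functors in $\pi$-clans for the semantics of type theory.
\newblock arXiv:2602.05689, 2026.

\bibitem{KL}
Chris Kapulkin and Peter LeFanu Lumsdaine.
\newblock The simplicial model of univalent foundations (after Voevodsky).
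\newblock {\em J. Eur. Math. Soc.}, 23(6):2071--2126, 2021.

\bibitem{Kelly}
G.~M. Kelly.
\newblock Structures defined by finite limits in the enriched context, I.
\newblock {\em Cahiers Topologie G\'eom. Diff\'erentielle}, 23(1):3--42, 1982.

\bibitem{MacLane}
Saunders Mac Lane.
\newblock {\em Categories for the working mathematician}.
\newblock Springer-Verlag, 1971.

\bibitem{Uemura}
Taichi Uemura.
\newblock The universal exponentiable arrow.
\newblock {\em J. Pure Appl. Algebra}, 226, 2022. arXiv:2001.09940.

\bibitem{Vuniv}
Vladimir Voevodsky.
\newblock A C-system defined by a universe category.
\newblock {\em Theory Appl. Categ.}, 30(37):1181--1214, 2015.

\bibitem{Vsub}
Vladimir Voevodsky.
\newblock Subsystems and regular quotients of C-systems.
\newblock {\em Contemp. Math.}, 658:127--137, 2016.

\bibitem{Vpre}
Vladimir Voevodsky.
\newblock C-systems defined by universe categories: presheaves.
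\newblock {\em Theory Appl. Categ.}, 32(3):53--112, 2017. arXiv:1706.03620.

\end{thebibliography}

\end{document}
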